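\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\cc}{c_{\mathrm{CAT}(0)}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title[The Andoni--Naor--Neiman inequalities and distortion]{The Andoni--Naor--Neiman inequalities allow\\ almost logarithmic $\CAT(0)$ distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

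\begin{abstract}
Toyoda showed that a metric space can satisfy all the Andoni--Naor--Neiman inequalities without being isometric to a subset of a $\CAT(0)$ space.
We prove that an $N$-point metric space can satisfy all these inequalities and still require distortion $\log N/(\log\log N)^{O(1)}$ in every $\CAT(0)$ space.
By Bourgain's theorem, this is optimal up to the iterated logarithm.
In terms of the aspect ratio, we determine the largest possible distortion up to a constant factor.
We also prove that the inequalities do not imply coarse embeddability into a $\CAT(0)$ space.
These results remain true if all $\CAT(0)$ quadratic metric inequalities on any fixed number of points are imposed as well.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$\CAT(0)$ quadratic metric inequality on $n$ points} is a homogeneous linear inequality between the squared distances of $n$ points that is valid in all $\CAT(0)$ spaces.
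By \cite[Proposition~3]{ANN}, the totality of these inequalities determines which finite metric spaces embed into a $\CAT(0)$ space, either isometrically or with a prescribed distortion.
The problem of describing such spaces goes back to Gromov \cite[\S 15]{Gr}, and one would like to know how much a manageable subfamily of the inequalities can tell.
We study the following subfamily. We write $[n]=\{1,\ldots,n\}$.

\begin{definition}\label{ANN-def}
A metric space $(X,d_X)$ satisfies the \emph{ANN inequalities} if
\begin{equation}\label{ANN-ineq}
\frac12\sum_{i,j\in[n]:\,\pi_{ij}+\pi_{ji}>0}\frac{\pi_{ij}\pi_{ji}}{\pi_{ij}+\pi_{ji}}\,d_X(x_i,x_j)^2
\leq\sum_{i,j\in[n]}p_iq_j\,d_X(x_i,x_j)^2
\end{equation}
for every $n$, all $x_1,\ldots,x_n\in X$, and all nonnegative numbers $p_i,q_i,\pi_{ij}$ such that $\sum_ip_i=\sum_iq_i=1$ and $\sum_j\pi_{ij}=p_i+q_i$ for each $i$.
\end{definition}

This formulation is due to Toyoda \cite[Section~2]{T-ANN}.
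He showed that it holds in $\CAT(0)$ spaces and implies the whole family introduced by Andoni, Naor and Neiman in \cite[Section~5.1]{ANN}.
That family appeared to contain every $\CAT(0)$ quadratic metric inequality then in use, which raised the question whether it suffices for embeddability, at least with bounded distortion (cf.\ \cite[Question~31]{ANN}).
For spaces with at most five points it suffices for isometric embeddability \cite{T-five}.
For six points it does not.

\begin{theorem}[Toyoda \cite{T-ANN}]\label{Toyoda-th}
Some $6$-point metric space satisfies the ANN inequalities and is not isometric to a subset of any $\CAT(0)$ space.
\end{theorem}

The space in Theorem~\ref{Toyoda-th}, constructed by Lebedeva, is a small perturbation of a subset of $\mathbb R^3$.
An explicit $\CAT(0)$ inequality that it violates was found in \cite{T-six}.
Recently, Lebedeva and Petrunin \cite{LP} gave an infinite list of inequalities that characterizes subsets of $\CAT(0)$ spaces, and proved that isometric embeddability of finite spaces is undecidable.
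Thus no decidable condition characterizes isometric embeddability.
These results leave open whether a space satisfying the ANN inequalities is always close to a subset of a $\CAT(0)$ space.

We show that it can be almost as far from one as any metric space can be.
Let $\cc(X)$ be the infimum of those $D\geq1$ for which there are a $\CAT(0)$ space $Y$ and a map $f:X\to Y$ with
\[
D^{-1}d_X(x,y)\leq d_Y(f(x),f(y))\leq d_X(x,y)\qquad(x,y\in X).
\]
Our main result is the following.

\begin{theorem}\label{main-th}
There is a universal constant $C\geq 1$ such that for every real $\Delta\geq3$ and every integer $k\geq5$, there is a finite metric space $X$ with the following properties:
\begin{enumerate}
\item[$\mathrm{(i)}$] $X$ satisfies the ANN inequalities.
\item[$\mathrm{(ii)}$] Every subset of $X$ with at most $k$ points embeds isometrically into a $\CAT(0)$ space.
\item[$\mathrm{(iii)}$] All nonzero distances in $X$ lie in $[1,\Delta]$, and $\cc(X)\geq\Delta/14$.
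\item[$\mathrm{(iv)}$] $\log|X|\leq C\Delta(\log\Delta)^{56}\min\{k,\Delta\log k\}$.
\end{enumerate}
\end{theorem}

By (ii), $X$ satisfies every $\CAT(0)$ quadratic metric inequality on $k$ points, including those of \cite{T-six} when $k\geq6$.
The bound in (iii) is optimal up to the constant $14$, since a bijection onto the vertices of a regular simplex has distortion at most $\Delta$.
In terms of the number of points, we obtain the following.

\begin{corollary}\label{log-coro}
There is a universal constant $c>0$ such that for every $k\geq5$ and every sufficiently large $N$, some $N$-point metric space $X$ satisfies $\mathrm{(i)}$, $\mathrm{(ii)}$ and
\[
\cc(X)\geq\frac ck\cdot\frac{\log N}{(\log\log N)^{56}}.
\]
\end{corollary}

Bourgain \cite{Bo} proved that every $N$-point metric space embeds into Hilbert space with distortion $O(\log N)$.
Hence the largest value of $\cc(X)$ over $N$-point spaces satisfying the ANN inequalities is $(\log N)^{1-o(1)}$.
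If we only ask for a large constant distortion, then $k$ can be a power of $N$.

\begin{corollary}\label{power-coro}
For every $D\geq1$ there is $\delta>0$ such that for every sufficiently large $N$, some $N$-point metric space $X$ with $\cc(X)\geq D$ satisfies $\mathrm{(i)}$ and $\mathrm{(ii)}$ with $k=\lfloor N^\delta\rfloor$.
\end{corollary}

A map $f:X\to Y$ is a \emph{coarse embedding} if
\[
\omega_-(d_X(x,y))\leq d_Y(f(x),f(y))\leq\omega_+(d_X(x,y))\qquad(x,y\in X)
\]
for some unbounded nondecreasing functions $\omega_\pm:[0,\infty)\to[0,\infty)$.

\begin{corollary}\label{coarse-coro}
For every $k\geq5$, some countable metric space satisfies $\mathrm{(i)}$ and $\mathrm{(ii)}$ and has no coarse embedding into any $\CAT(0)$ space.
\end{corollary}

\begin{remark}
The first metric spaces with no coarse embedding into a $\CAT(0)$ space were found by Eskenazis, Mendel and Naor \cite{EMN}, whose distortion bounds for $N$ points are roughly $\sqrt{\log N}$.
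Their examples come from grids in $\ell_\infty^n$, which violate \eqref{ANN-ineq} already on four points.
The difficulty here is to satisfy the inequalities exactly (see Remark~\ref{five-rem}).
For $\ell_p$ targets, the relation between embeddability of small subsets and of the whole space was studied in \cite{CMM}.
\end{remark}

\begin{remark}
We have not optimized the exponent $56$.
We do not know whether the power of $\log\log N$ in Corollary~\ref{log-coro} can be removed.
\end{remark}

\subsection{Organization of the paper}
In Section~\ref{local-sec}, we show that if all large balls of a finite space embed isometrically into $\CAT(0)$ spaces, then a truncation of its metric satisfies (i) and (ii).
In Section~\ref{tree-sec}, we construct a space with a group action that embeds isometrically into a $\CAT(0)$ space, although all its equivariant embeddings have large distortion.
In Section~\ref{amplify-sec}, we increase this distortion while controlling the growth of the group.
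In Section~\ref{proof-sec}, we pass to finite spaces that look locally like an orbit, and prove Theorem~\ref{main-th} and its corollaries.

\section{A local criterion for the Andoni--Naor--Neiman inequalities}\label{local-sec}

We take $\CAT(0)$ spaces to be complete, and give products the $\ell_2$ metric.
A pseudometric space is \emph{embeddable} if it has a distance-preserving map into a $\CAT(0)$ space.
Ultralimits of $\CAT(0)$ spaces are $\CAT(0)$ \cite[II.3.10]{BH}, so a separable space is embeddable if its finite subsets are.
Following \cite{LP}, we call the square of an embeddable pseudometric on a finite set a \emph{$\CAT(0)$ table}.
Taking products shows that nonnegative linear combinations of $\CAT(0)$ tables are $\CAT(0)$ tables.

A finitely supported probability measure $p$ on a $\CAT(0)$ space $Y$ has a barycenter $z$, which satisfies
\begin{equation}\label{variance-ineq}
d_Y(z,y)^2+\sum_xp(x)d_Y(z,x)^2\leq\sum_xp(x)d_Y(x,y)^2\qquad(y\in Y);
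\end{equation}
see \cite[Section~4]{St}. For two points of equal mass, $z$ is their midpoint.

\subsection{Cones}
Let $\Sigma$ be a metric space, in which we allow infinite distances, and put $\angle(\xi,\eta)=\min\{d_\Sigma(\xi,\eta),\pi\}$.
For points $u=(s,\xi)$ and $v=(t,\eta)$ of $[0,\infty)\times\Sigma$, set $\langle u,v\rangle=st\cos\angle(\xi,\eta)$.
The Euclidean cone and the hyperbolic cone over $\Sigma$ are defined, respectively, by
\begin{align}
d(u,v)^2&=s^2+t^2-2\langle u,v\rangle,\nonumber\\
\cosh d(u,v)&=\cosh s\cosh t-\sinh s\sinh t\cos\angle(\xi,\eta).\label{hyp-cone}
\end{align}
By Berestovskii's theorem \cite[II.3.14]{BH}, $\Sigma$ is $\CAT(1)$ if and only if the Euclidean cone is $\CAT(0)$, and in that case the hyperbolic cone is $\CAT(-1)$, hence $\CAT(0)$.
Note that a disjoint union of $\CAT(0)$ spaces at infinite mutual distance is $\CAT(1)$.

\begin{definition}
A function $\kappa:E\times E\to\mathbb R$, where $E$ is a finite set, is \emph{conic} if $\kappa(x,y)=\langle f(x),f(y)\rangle$ for some map $f$ from $E$ to the Euclidean cone over a $\CAT(1)$ space.
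\end{definition}

Positive semidefinite kernels are conic.
Sums of conic kernels are conic, because a product of Euclidean cones is a Euclidean cone \cite[I.5.15]{BH}.
If $\kappa$ is conic, then so is $a(x)a(y)\kappa(x,y)$ for any $a:E\to[0,\infty)$, and $\kappa(x,x)+\kappa(y,y)-2\kappa(x,y)$ is a $\CAT(0)$ table.

\begin{lemma}\label{orthant-lemma}
Let $H$ be a simple graph on a finite set $I$, with adjacency matrix $A$.
Let $O_H$ be the set of $u\in[0,\infty)^I$ whose support contains no edge of $H$, with the induced length metric.
Then $O_H$ is the Euclidean cone over a $\CAT(1)$ space.
If $u,v\in O_H$ and the subgraph induced on $\supp u\cup\supp v$ has maximum degree at most $1$, then
\[
\langle u,v\rangle=u^{\mathsf T}(\Id-A)v.
\]
\end{lemma}

\begin{proof}
The space $O_H$ is the cone over an all-right spherical flag complex, which is $\CAT(1)$ by Gromov's criterion \cite[II.5.18]{BH}.
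Put $J=\supp u\cup\supp v$.
Setting the coordinates outside $J$ to zero is a $1$-Lipschitz retraction, so we may compute distances in the subcomplex of vectors supported in $J$.
This subcomplex is a product of half-lines, one for each isolated vertex of the induced subgraph, and of lines, one for each edge $\{i,j\}$, with coordinate $u_i-u_j$.
The formula follows.
\end{proof}

\begin{corollary}\label{one-two-coro}
Let $D$ be a symmetric function on $I\times I$ that vanishes on the diagonal and takes its other values in $[a,2a]$, where $a>0$.
Then $D$ is a $\CAT(0)$ table.
\end{corollary}

\begin{proof}
In $O_H$, the squared distance between two distinct coordinate unit vectors is $4$ if their indices are adjacent, and $2$ otherwise.
This settles the case of values in $\{a,2a\}$. The general case follows by convexity.
\end{proof}

The next lemma will be used in Section~\ref{tree-sec}.

\begin{lemma}\label{sparse-lemma}
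Let $I$ be a finite set and let $E\subseteq[0,\infty)^I$ be finite.
Call two distinct indices \emph{linked} if both lie in the support of one vector of $E$.
Let $K$ be a symmetric $\{0,1\}$-matrix indexed by $I$ with zero diagonal. Assume that
\begin{enumerate}
\item[$\mathrm{(a)}$] $I$ can be colored with six colors so that linked indices have different colors;
\item[$\mathrm{(b)}$] each $i$ is linked to at most two indices $j$ with $K_{ij}=1$.
\end{enumerate}
Then $(u,v)\mapsto u^{\mathsf T}(23\,\Id-K)v$ is conic on $E$.
\end{lemma}

\begin{proof}
Let $K_0$ be the part of $K$ supported on linked pairs.
By (b), $2\,\Id-K_0$ is positive semidefinite.
Split $K-K_0$ into $21$ adjacency matrices according to the unordered pair of colors, possibly equal, of the two indices.
Let $A$ be one of these matrices and $H$ its graph.
No edge of $H$ is linked, so $E\subseteq O_H$.
For $u,v\in E$, an index in $\supp u$ has no neighbor in $\supp u$.
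Its neighbors all have the same color, so at most one of them lies in $\supp v$.
The same holds with $u$ and $v$ exchanged.
By Lemma~\ref{orthant-lemma}, $\Id-A$ defines a conic kernel on $E$.
Adding these $21$ kernels to $2\,\Id-K_0$ proves the lemma.
\end{proof}

\subsection{Truncation}
Euclidean cones over graphs of large girth were used by Gromov \cite{Gr} and Kondo \cite{Ko}; see also \cite{MN-exp}.
We use the same formula for the metric.
In our situation the result need not be embeddable, but each single measure still has a substitute for a barycenter, and this is all that \eqref{ANN-ineq} requires.

\begin{lemma}\label{r-lemma}
Let $(X,d)$ be a finite pseudometric space.
Suppose that for every probability measure $p$ on $X$ there is $r:X\to[0,\infty)$ such that, for all $y,y'\in X$,
\begin{equation}\label{r-ineq}
d(y,y')\leq r(y)+r(y'),\qquad r(y)^2+\sum_xp(x)r(x)^2\leq\sum_xp(x)d(x,y)^2.
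\end{equation}
Then $d$ satisfies the ANN inequalities.
\end{lemma}

\begin{proof}
Given the data of Definition~\ref{ANN-def}, take $r$ for the measure $\sum_ip_i\delta_{x_i}$ and put $r_i=r(x_i)$.
By the Cauchy--Schwarz inequality,
\[
\frac{\pi_{ij}\pi_{ji}}{\pi_{ij}+\pi_{ji}}(r_i+r_j)^2\leq\pi_{ij}r_i^2+\pi_{ji}r_j^2.
\]
So the left side of \eqref{ANN-ineq} is at most $\sum_i(p_i+q_i)r_i^2$.
Averaging the second inequality in \eqref{r-ineq} over $y=x_j$ with weights $q_j$ bounds this sum by the right side of \eqref{ANN-ineq}.
\end{proof}

\begin{remark}\label{five-rem}
Every metric space satisfies \eqref{ANN-ineq} with the right side $Q$ replaced by $5Q$.
Indeed, some $z\in\{x_1,\ldots,x_n\}$ has $\sum_ip_id(x_i,z)^2\leq Q$.
Then $\sum_jq_jd(x_j,z)^2\leq4Q$ by Minkowski's inequality, and we can use $r=d(z,\cdot)$ as above.
\end{remark}

\begin{proposition}\label{local-ANN-prop}
Let $(X,\rho)$ be a finite pseudometric space whose closed balls of radius $5\pi$ are embeddable, and put $\alpha=\min\{\rho,\pi\}$.
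Then $d=\sqrt{2-2\cos\alpha}$ satisfies the ANN inequalities.
\end{proposition}

\begin{proof}
Fix a probability measure $p$ on $X$. We find $r$ as in Lemma~\ref{r-lemma}. Set
\[
\Phi(y)=\sum_xp(x)\cos\alpha(x,y),\qquad U(y)=\{x\in X:\rho(x,y)<\pi\}.
\]
Then
\begin{equation}\label{Phi-ineq}
\sum_xp(x)d(x,y)^2=2-2\Phi(y),\qquad\Phi(y)\leq2p(U(y))-1.
\end{equation}
If $\Phi\leq0$ everywhere, then $r\equiv1$ works.
Assume therefore that $\Phi(o)>0$ for some $o\in X$, so that $p(U(o))>1/2$.

Map the closed ball $B$ of radius $5\pi$ about $o$ into a $\CAT(0)$ space $\Sigma_0$, preserving distances.
Let $\Sigma$ be the $\CAT(1)$ space obtained by adding the points of $X\setminus B$ to $\Sigma_0$, each at infinite distance from all other points.
For $x\in X$, let $\bar x=(1,x)$ be the corresponding point of the Euclidean cone $Y$ over $\Sigma$.
Then $d_Y(\bar x,\bar y)\geq d(x,y)$ for all $x,y$, with equality whenever $\rho(o,y)\leq4\pi$.

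Let $z=(t,\xi)$ be the barycenter of the image of $p$, and set $r(x)=d_Y(z,\bar x)$.
The first inequality in \eqref{r-ineq} follows from the triangle inequality.
If $\rho(o,y)\leq4\pi$, the second follows from \eqref{variance-ineq}.
It remains to prove the second when $\rho(o,y)>4\pi$.

\textsc{Case 1}: $t=0$.
Here $r\equiv1$. Since $U(y)$ is disjoint from $U(o)$, \eqref{Phi-ineq} gives $\Phi(y)<0$, which suffices.

\textsc{Case 2}: $t>0$.
The point $z$ minimizes the mean squared distance along its ray. Hence
\[
t=\sum_xp(x)\cos\angle(\xi,x),\qquad\sum_xp(x)r(x)^2=1-t^2.
\]
Put $V=\{x\in X:d_\Sigma(\xi,x)<\pi\}$.
Then $0<t\leq2p(V)-1$, so $V$ meets $U(o)$.
It follows that $\xi\in\Sigma_0$, that $V\subseteq B$, and that $\rho(o,x)<3\pi$ for all $x\in V$.
Thus $V$ and $U(y)$ are disjoint, and
\[
t+\Phi(y)\leq2p(V)+2p(U(y))-2\leq0.
\]
Therefore
\[
r(y)^2+\sum_xp(x)r(x)^2\leq(1+t)^2+1-t^2=2+2t\leq2-2\Phi(y).\qedhere
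\]
\end{proof}

\begin{proposition}\label{truncation-prop}
Let $R\geq2$, let $k\geq5$ be an integer, and put $L=R\min\{k,8R\log k\}$.
Let $(X,\rho)$ be a finite pseudometric space whose closed balls of radius $L$ are embeddable.
Set $\alpha=\pi\min\{\rho/R,1\}$, $d_X(x,x)=0$, and
\begin{equation}\label{dX-def}
d_X(x,y)=\sqrt{1+R^2\sin^2\frac{\alpha(x,y)}2}\qquad(x\neq y).
\end{equation}
Then $d_X$ is a metric that satisfies $\mathrm{(i)}$ and $\mathrm{(ii)}$ of Theorem~\ref{main-th}.
\end{proposition}

\begin{proof}
The function $d_X^2$ is the sum of $\frac{R^2}4(2-2\cos\alpha)$ and the $\CAT(0)$ table of a regular simplex.
Since $L\geq5R$, Proposition~\ref{local-ANN-prop} applies to $\pi\rho/R$.
As \eqref{ANN-ineq} is linear in the squared distances, (i) follows.
Now let $E\subseteq X$ with $|E|\leq k$.
We show that $d_X^2$ is a $\CAT(0)$ table on $E$. This gives both (ii) and the triangle inequality.

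\textsc{Case 1}: $L=kR$.
Join $x,y\in E$ if $\rho(x,y)<R$.
Each component of this graph lies in a ball of radius $L$, and so is embeddable with the pseudometric $\pi\rho/R$.
Taking the disjoint union of the target spaces shows that $\cos\alpha$ is conic on $E$, which suffices.

\textsc{Case 2}: $L=8R^2\log k$.
Put $\mu=1/(8R^2)$. For $x\in E$, define vectors in the Euclidean space $\mathbb R^E$ by
\[
\psi_x(z)=e^{-\mu\rho(x,z)},\qquad\varphi_x(z)=\max\{\psi_x(z)-1/k,0\},\qquad\nu_x=\varphi_x/\|\varphi_x\|.
\]
Since $\|\psi_x\|\geq1$ and $\|\psi_x-\varphi_x\|\leq k^{-1/2}\leq1/2$, we have $\|\varphi_x\|\geq\|\psi_x\|/2$.
If $\rho(x,y)\leq R$, then
$\|\varphi_x-\varphi_y\|\leq(e^{\mu R}-1)\|\psi_x\|\leq2\mu R\|\psi_x\|$, and hence
\begin{equation}\label{nu-ineq}
\|\nu_x-\nu_y\|\leq\frac{2\|\varphi_x-\varphi_y\|}{\|\varphi_x\|}\leq8\mu R=\frac1R.
\end{equation}
For fixed $z$, the points $x$ with $\nu_x(z)>0$ lie in the ball of radius $L$ about $z$, and $\cos^2(\alpha/2)=(1+\cos\alpha)/2$ is conic on this ball.
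Sending the other points to the tip of the cone and summing over $z$, we see that
\[
\kappa(x,y)=\sum_{z\in E}\nu_x(z)\nu_y(z)\cos^2\frac{\alpha(x,y)}2
\]
is conic on $E$. As $\kappa(x,x)=1$, the function
\[
R^2(1-\kappa(x,y))=R^2\sin^2\frac{\alpha(x,y)}2+\frac{R^2}2\|\nu_x-\nu_y\|^2\cos^2\frac{\alpha(x,y)}2
\]
is a $\CAT(0)$ table.
The last term vanishes if $\rho(x,y)\geq R$, and is at most $1/2$ otherwise by \eqref{nu-ineq}.
So $d_X^2-R^2(1-\kappa)$ has its off-diagonal values in $[1/2,1]$, and is a $\CAT(0)$ table by Corollary~\ref{one-two-coro}.
Adding the two tables completes the proof.
\end{proof}

\section{A metric space built from an oriented tree}\label{tree-sec}

\subsection{Systems}
Every group below comes with a finite generating set, and $|\gamma|$ denotes word length.
A free or direct product is generated by the union of the generating sets of its factors.
For a positive integer $h$, we say that $\Gamma$ has \emph{property $P(h)$} if for every even $q\geq2$ there is a random action of $\Gamma$ on $q^h$ points such that, for each $\gamma\neq1$, the expected proportion of points fixed by $\gamma$ is at most $h|\gamma|^2/q$.
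Taking disjoint copies shows that $P(h)$ implies $P(h')$ for $h'\geq h$.

\begin{definition}\label{system-def}
Let $R,c>0$ and let $h$ be a positive integer.
An \emph{$(R,c,h)$-system} consists of a group $\Gamma$ acting isometrically on an embeddable metric space $Z$, a point $o\in Z$, nonempty finite sets $S,W\subseteq\Gamma$, and a geodesic segment $\sigma_g\subseteq Z$ from $o$ to $go$ for each $g\in S\cup W$, subject to the conditions below.
Segments of length zero are allowed. We write
\[
F=\bigcup_{g\in S\cup W}\sigma_g,\qquad\ell(\gamma)=\dist(F,\gamma F),\qquad B_r=\{\gamma\in\Gamma:\ell(\gamma)\leq r\}.
\]
\begin{enumerate}
\item[(S1)] $d_Z(o,so)\leq1$ for $s\in S$, and $d_Z(o,wo)\geq R$ for $w\in W$.
\item[(S2)] For every isometric action of $\Gamma$ on a $\CAT(0)$ space $Y$ and every $y\in Y$,
\[
\min_{w\in W}d_Y(y,wy)\leq c\max_{s\in S}d_Y(y,sy).
\]
\item[(S3)] For every $r\geq0$, the cardinality of $B_r$ and the word lengths of its elements are at most $e^{h(r+1)}$.
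\item[(S4)] $\Gamma$ has property $P(h)$.
\end{enumerate}
\end{definition}

The action on $Z$ is not required to extend to a $\CAT(0)$ space containing $Z$, and it cannot do so if $R>c$.
A system remains a system if we decrease $R$ or increase $h$.
Each $B_r$ is symmetric and contains $S$, $W$ and all $\gamma$ with $d_Z(o,\gamma o)\leq r$.
In particular, $|S|,|W|\leq e^h$.

We will verify (S2) by the following lemma.
It is a variant of an estimate of Breuillard and Fujiwara \cite{BF} for joint displacement, and is closely related to the martingale inequalities used in \cite{MN-bar,EMN}.

\begin{lemma}[cf.\ \cite{BF}]\label{midpoint-lemma}
Let $S_1,\ldots,S_n$ be nonempty finite sets of isometries of a $\CAT(0)$ space $Y$, and let $y,y_0\in Y$.
Suppose that $d_Y(y,s_i\cdots s_1y_0)\leq\delta$ whenever $0\leq i\leq n$ and $s_j\in S_j$.
Then there are $i\in[n]$ and $y'\in Y$ with
\[
d_Y(y,y')\leq\delta,\qquad\diam(S_iy')\leq2\delta/\sqrt n.
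\]
\end{lemma}

\begin{proof}
Inductively, let $D_i=\diam(S_iy_{i-1})$, and let $y_i$ be the midpoint of two points of $S_iy_{i-1}$ at distance $D_i$.
By \eqref{variance-ineq},
\[
d_Y(z,y_i)^2+\tfrac14D_i^2\leq\max_{s\in S_i}d_Y(s^{-1}z,y_{i-1})^2\qquad(z\in Y).
\]
By induction on $i$, it follows that
\[
d_Y(z,y_i)^2+\frac14\sum_{j\leq i}D_j^2\leq\max_{s_1,\ldots,s_i}d_Y(z,s_i\cdots s_1y_0)^2\qquad(z\in Y).
\]
Taking $z=y$ gives $d_Y(y,y_i)\leq\delta$ for all $i$, and $\sum_{j\leq n}D_j^2\leq4\delta^2$.
Choose $i$ with $D_i$ minimal and put $y'=y_{i-1}$.
\end{proof}

For (S4) we use the standard method of exposing random permutations along a trajectory, as in \cite{BS}.

\begin{lemma}\label{free-lemma}
The groups $\mathbb Z$ and $\mathbb Z/2$ have property $P(1)$.
A free product of finitely many groups with property $P(h)$ has property $P(8h)$.
\end{lemma}

\begin{proof}
Let $\mathbb Z$ act on $\mathbb Z/q$ by translations, and let $\mathbb Z/2$ act freely on $q$ points. This proves the first assertion.

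For the second, take the random actions $\beta_i$ of the factors $\Gamma_i$ on a common set of $Q=q^h$ points.
Let $g\in\Gamma_i$ act by $\pi_i\beta_i(g)\pi_i^{-1}$, where the $\pi_i$ are uniform permutations, independent of each other and of the $\beta_i$.
Write $\gamma\neq1$ in reduced form $g_l\cdots g_1$, with $g_j\in\Gamma_{i_j}\setminus\{1\}$ and $i_j\neq i_{j+1}$.
Then $|\gamma|=\sum_j|g_j|\geq l$.
We may assume that $q\geq4l$, since otherwise the required bound exceeds $1$.

Condition on the $\beta_i$, and let $f_j$ be the proportion of points fixed by $\beta_{i_j}(g_j)$.
Fix a point $x_0$, and reveal successively
\[
y_j=\pi_{i_j}^{-1}(x_{j-1}),\qquad z_j=\beta_{i_j}(g_j)y_j,\qquad x_j=\pi_{i_j}(z_j).
\]
Say that step $j$ succeeds if
\[
z_j\notin\{y_1,z_1,\ldots,y_{j-1},z_{j-1},y_j\}\quad\text{and}\quad x_j\notin\{x_0,\ldots,x_{j-1}\}.
\]
Suppose that the earlier steps succeeded.
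Since $i_j\neq i_{j-1}$, the point $x_{j-1}$ has not been revealed as a value of $\pi_{i_j}$.
So $y_j$ is uniform on a set of at least $Q-2l\geq Q/2$ points, and the first condition fails with probability at most $2f_j+4j/Q$.
If it holds, then $x_j$ is also uniform on at least $Q/2$ points, and the second condition fails with probability at most $2j/Q$.

If all steps succeed, then $\gamma x_0=x_l\neq x_0$.
Averaging over the $\beta_i$, we find that $\gamma$ fixes $x_0$ with probability at most
\[
\frac{2h}q\sum_j|g_j|^2+\frac{6l^2}q\leq\frac{8h|\gamma|^2}q.
\]
Disjoint copies of this action give an action on $q^{8h}$ points.
\end{proof}

\subsection{Counting turns}
Fix a positive integer $m$, and let $\mathbb F$ be the free group on $a_1,\ldots,a_{2m}$.
Orient the edges of its Cayley tree from $g$ to $ga_i$.
At each vertex $g$, attach two leaves $g^-$ and $g^+$ by edges oriented from $g^-$ to $g$ and from $g$ to $g^+$.
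Let $T$ be the resulting tree, with unit edges, and let $\Lambda$ be its set of leaves.

The automorphism $\iota$ of $\mathbb F$ with $\iota(a_i)=a_i^{-1}$ acts on $T$, with $\iota(g^\pm)=\iota(g)^\mp$, and reverses every edge.
So the group
\[
\Gamma=\mathbb F\rtimes\langle\iota\rangle=\langle\iota\rangle*\langle a_1\iota\rangle*\cdots*\langle a_{2m}\iota\rangle
\]
acts properly and cocompactly on $T$. It is a free product of groups of order two.

A geodesic path in $T$ \emph{turns} at one of its interior vertices $v$ if its two edges at $v$ both point toward $v$ or both point away from $v$.
For distinct $x,y\in\Lambda$, let $\tau(x,y)$ be the number of turns of the path $[x,y]$.
The function $\tau$ is $\Gamma$-invariant. Put
\[
w=a_1^{-1}a_2\,a_3^{-1}a_4\cdots a_{2m-1}^{-1}a_{2m}.
\]
Call a pair of distinct leaves \emph{short} if the path between them has no turn, and \emph{long} if it is a $\Gamma$-translate of $\{1^-,w^+\}$.
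The group $\mathbb F$ acts freely on the edges of $T$.
The path $[1^-,w^+]$ contains exactly one edge from each $\mathbb F$-orbit, and so does its image under $\iota$. Hence
\begin{equation}\label{two-paths}
\text{each edge of $T$ lies on the paths of at most two long pairs.}
\end{equation}

Set $\varepsilon=1/46$ and $\lambda=\sqrt{1+\varepsilon}$.
Define a $\Gamma$-invariant symmetric bilinear form $G$ on the real vector space with basis $\Lambda$ by
\[
G(x,x)=\frac1{2\lambda},\qquad G(x,y)=\lambda^{\tau(x,y)}\quad(x\neq y).
\]
Let $Z_0$ be the set of nonnegative vectors $u$ with $G(u,u)=1$ whose support is contained in a short or a long pair.
This definition is modeled on the embeddings of trees into infinite-dimensional hyperbolic space in \cite{BIM}, with the number of turns in place of the distance.

\begin{proposition}\label{turn-prop}
We have $G\geq1$ on $Z_0\times Z_0$, and $d_0=\arcosh G$ is an embeddable pseudometric on $Z_0$.
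For each short or long pair $\{x,y\}$, the vectors of $Z_0$ supported in it form a geodesic segment of length $\arcosh(2\lambda^{\tau(x,y)+1})$.
\end{proposition}

\begin{proof}
Let $E\subseteq Z_0$ be finite, and let $\Lambda_0$ be the union of the supports of its elements.
Choose a leaf $z\notin\Lambda_0$ as a root, and put $t(x)=\tau(z,x)$ for $x\in\Lambda_0$.

For distinct $x,y\in\Lambda_0$, let $v$ be the vertex at which $[z,x]$ and $[z,y]$ separate, and let $b(x,y)$ be the number of turns of $[z,v]$.
Put $K(x,y)=1$ if neither $[z,x]$ nor $[z,y]$ turns at $v$, and $K(x,y)=0$ otherwise.
The path $[x,y]$ turns at $v$ exactly when both or neither of these two paths do. Therefore
\[
\tau(x,y)=t(x)+t(y)-1-2b(x,y)+2K(x,y).
\]
Set $\theta=\lambda^{-2}$ and $\varphi(x)=\lambda^{t(x)-1/2}$. We obtain
\begin{equation}\label{G-normalized}
\frac{G(x,y)}{\varphi(x)\varphi(y)}=
\begin{cases}
\theta^{b(x,y)}(1+\varepsilon K(x,y)),&x\neq y,\\
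\theta^{t(x)}/2,&x=y.
\end{cases}
\end{equation}

We decompose this kernel into levels.
Fix an integer $J>\max_{\Lambda_0}t$.
For $j\in[J]$, let $e_j(x)$ be the edge of $[z,x]$ that immediately follows the $j$th turn if $j\leq t(x)$, and the last edge of $[z,x]$ otherwise.
Put $I_j=e_j(\Lambda_0)$.
Let $x\neq y$, and let $v$ be as above.
If $j\leq b(x,y)$, then $e_j(x)=e_j(y)$ is an edge of $[z,v]$.
If $j>b(x,y)$, then
\begin{equation}\label{edges-separate}
e_j(x)\subseteq[v,x],\qquad e_j(y)\subseteq[v,y].
\end{equation}
In the latter case the two edges are distinct, and they determine $v$ and $K(x,y)$.
So there is a symmetric $\{0,1\}$-matrix $K_j$ indexed by $I_j$, with zero diagonal, such that $K_j(e_j(x),e_j(y))=K(x,y)$ whenever $e_j(x)\neq e_j(y)$.

Let $D_j$ be the diagonal matrix with entry $1/2$ at the edges $e_j(x)$ with $t(x)<j$, and entry $1$ at the other elements of $I_j$.
Put $M_j=D_j-\varepsilon K_j$.
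Define weights $\omega_j=(1-\theta)\theta^{j-1}$ for $j<J$ and $\omega_J=\theta^{J-1}$, so that $\sum_{j>b}\omega_j=\theta^b$ for $0\leq b<J$. Then
\[
\sum_{j\in[J]}\omega_jM_j(e_j(x),e_j(y))=
\begin{cases}
1-\theta^{b(x,y)}-\varepsilon\theta^{b(x,y)}K(x,y),&x\neq y,\\
1-\theta^{t(x)}/2,&x=y.
\end{cases}
\]
Extend $\varphi$ linearly.
For $u=\sum_xu_xx\in E$, let $u^{(j)}\in[0,\infty)^{I_j}$ be the vector whose coordinate at $e$ is $\sum_{x:\,e_j(x)=e}\varphi(x)u_x$.
Comparing the last formula with \eqref{G-normalized}, we get
\begin{equation}\label{kappa-decomposition}
\kappa(u,u'):=\varphi(u)\varphi(u')-G(u,u')=\sum_{j\in[J]}\omega_j\,(u^{(j)})^{\mathsf T}M_j\,u'^{(j)}.
\end{equation}

We check that Lemma~\ref{sparse-lemma} applies to $K_j$ and $\{u^{(j)}:u\in E\}$.
Two linked indices have the form $e_j(x)\neq e_j(y)$ for a short or long pair $\{x,y\}$, and they satisfy \eqref{edges-separate}.
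If the pair is short, then $[x,y]$ is a directed path.
Hence $K(x,y)=0$, and exactly one of $e_j(x)$ and $e_j(y)$ points toward the root.
The links that come from long pairs form a graph of maximum degree at most $2$, by \eqref{two-paths}.
This proves (b).
For (a), color that graph properly with three colors, and record in addition whether an edge of $T$ points toward the root.

Since $M_j=\varepsilon(23\,\Id-K_j)+(D_j-\frac12\Id)$ and the last matrix is positive semidefinite, \eqref{kappa-decomposition} shows that $\kappa$ is conic on $E$.
Represent it by points $(\sinh s_u,\xi_u)$ of the Euclidean cone over a $\CAT(1)$ space.
As $G(u,u)=1$ and $\varphi(u)>0$, we have $\varphi(u)=\sqrt{1+\kappa(u,u)}=\cosh s_u$.
By \eqref{hyp-cone}, the distance between $(s_u,\xi_u)$ and $(s_{u'},\xi_{u'})$ in the hyperbolic cone has hyperbolic cosine
\[
\varphi(u)\varphi(u')-\kappa(u,u')=G(u,u').
\]
Thus $d_0$ is a well-defined pseudometric whose finite subsets are embeddable.

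On the span of two distinct leaves $x,y$, the form $G$ has signature $(1,1)$.
The nonnegative unit vectors in this plane form the arc from $\sqrt{2\lambda}\,x$ to $\sqrt{2\lambda}\,y$ in the hyperboloid model of the line.
This gives the assertion about segments.
Finally, $Z_0$ is a countable union of segments, so it is separable and hence embeddable.
\end{proof}

\begin{corollary}\label{base-coro}
For every $R>0$, an $(R,4,h)$-system exists for some $h$.
\end{corollary}

\begin{proof}
Take $m\geq141R$ and $n=4m^2$.
Identify points of $Z_0$ at distance zero, and let $\Gamma$ act diagonally on the embeddable space $Z=Z_0\times T$ with metric
\[
d_Z=\frac13\sqrt{d_0^2+(n+2)^{-2}d_T^2}.
\]
Put $o=(\sqrt{2\lambda}\,1^-,1^-)$ and $W=\{w\iota\}$.
Let $S$ consist of the elements $g\iota$, where $g$ is a word of length at most $n$, possibly empty, in the positive letters $a_1,\ldots,a_{2m}$.

We have $g\iota(1^-)=g^+$. The pairs $\{1^-,g^+\}$ for these $g$ are short, and $\{1^-,w^+\}$ is long.
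So the required segments exist in both factors, and hence in $Z$.
Since $\arcosh(2\lambda)<2$ and $\tau(1^-,w^+)\geq2m-1$, we have
\[
d_Z(o,g\iota o)\leq\frac{\sqrt5}3<1,\qquad d_Z(o,w\iota o)\geq\frac13\log\lambda^{2m}\geq\frac m{141}\geq R.
\]
This is (S1).

For (S2), put $\delta=\max_{s\in S}d_Y(y,sy)$.
Apply Lemma~\ref{midpoint-lemma} with $y_0=\iota y$ and $S_i=\{a_1,\ldots,a_{2m}\}$ for all $i\in[n]$.
It gives $y'$ with $d_Y(y,y')\leq\delta$ and $d_Y(y',a_i^{-1}a_jy')\leq\delta/m$ for all $i,j$.
Hence $d_Y(y',wy')\leq\delta$.
Consecutive points of the chain $y,\ y',\ wy',\ wy,\ w\iota y$ are thus at distance at most $\delta$, so $d_Y(y,w\iota y)\leq4\delta$.

The action on $T$ is proper and cocompact, and $F$ is bounded.
So $|\gamma|\leq C_m(\ell(\gamma)+1)$ for a constant $C_m$, by the \v Svarc--Milnor lemma.
This gives (S3) for large $h$, and Lemma~\ref{free-lemma} gives (S4).
\end{proof}

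\section{Amplification of the distortion}\label{amplify-sec}

We now make $h$ polylogarithmic in $R$.
We alternate two operations: one roughly squares both $R$ and $c$, and the other restores $c$.
This plan is in the spirit of the zigzag iteration \cite{RVW} and its use for $\CAT(0)$ targets in \cite{MN-exp}.
Our operations must also preserve isometric embeddability, which is the reason for including the segments $\sigma_g$ in Definition~\ref{system-def}.

\begin{proposition}\label{product-prop}
If an $(R,c,h)$-system exists and $m$ is a positive integer, then an $(R/m,\,2+2c/m,\,m^4h)$-system exists.
\end{proposition}

\begin{proof}
Put $n=m^2$.
Let $\Gamma^n$ act on $Z^n$, with the product metric divided by $m$ and the base point $(o,\ldots,o)$.
Let $S'=(S\cup\{1\})^n$, and let $W'$ be the union of the copies of $W$ in the $n$ factors.
We obtain the new segments by traversing the old ones at constant speed in each coordinate.
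Condition (S1) is clear.

For (S2), put $\delta=\max_{s\in S'}d_Y(y,sy)$.
Apply Lemma~\ref{midpoint-lemma} with $y_0=y$, taking $S_i$ to be the copy of $S\cup\{1\}$ in the $i$th factor.
We get $i$ and $y'$ with $d_Y(y,y')\leq\delta$ and $d_Y(y',sy')\leq2\delta/m$ for all $s\in S_i$.
By (S2) for the $i$th factor, some $w\in W'$ has $d_Y(y',wy')\leq2c\delta/m$.
Hence $d_Y(y,wy)\leq(2+2c/m)\delta$.

The new segments lie in $F^n$, so the new set $B'_r$ is contained in $(B_{mr})^n$.
Its cardinality and the word lengths of its elements are therefore at most $e^{nh(mr+1)}\leq e^{m^4h(r+1)}$, which is (S3).
Finally, product actions show that $\Gamma^n$ has property $P(nh)$, which gives (S4).
\end{proof}

\begin{proposition}\label{composition-prop}
If an $(R,c,h)$-system exists and $R\geq1$, then an $(R^2/3,\,c(2c+3),\,70h)$-system exists.
\end{proposition}

\begin{proof}
Take two copies $(\Gamma_j,Z_j,o_j,S_j,W_j)$, $j=1,2$, of the given system, and multiply the metric of $Z_1$ by $R$.
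Let $F_j\subseteq Z_j$ be the copy of $F$.
For each $a=(s,w)\in S_1\times W_2$, introduce two letters $u_a,v_a$.
Let $\Gamma'$ be the free product of $\Gamma_1$, $\Gamma_2$ and the free group on these letters.
It satisfies (S4) by Lemma~\ref{free-lemma}.

\textsc{Step 1}: \emph{The space.}
For $a=(s,w)$, take a solid Euclidean triangle $ABC$, possibly degenerate, with
\[
|AB|=d_{Z_1}(o_1,so_1)\leq R\leq d_{Z_2}(o_2,wo_2)=|AC|=|BC|.
\]
Glue a rectangle of width $1/2$ along each of its three sides.
By Reshetnyak's gluing theorem \cite[II.11.1]{BH}, gluing $\CAT(0)$ spaces along isometric closed convex subsets gives a $\CAT(0)$ space. So the result $P_a$ is $\CAT(0)$.
We call the outer sides of the three rectangles the \emph{ports} $AB$, $AC$ and $BC$ of $P_a$.
Distinct ports are at distance at least $1$, and two ends of ports that correspond to the same corner of the triangle are at distance exactly $1$.
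Let also $I$ be a unit interval, whose two ports are its endpoints.

Take a \emph{piece} $gZ_j$ for each coset $g\Gamma_j$ in $\Gamma'$; that is, form the induced $\Gamma'$-spaces $\Gamma'\times_{\Gamma_j}Z_j$.
Take \emph{connectors} $gI$ and $gP_a$ for all $g\in\Gamma'$ and all $a$.
Make the following isometric identifications, together with all their $\Gamma'$-translates:
\begin{itemize}
\item the ends of $I$ with $o_1$ and $o_2$;
\item the port $AB$ of $P_a$ with $\sigma_s\subseteq Z_1$, running from $o_1$ to $so_1$;
\item the port $AC$ of $P_a$ with $u_a\sigma_w\subseteq u_aZ_2$, running from $u_ao_2$ to $u_awo_2$;
\item the port $BC$ of $P_a$ with $v_a\sigma_w\subseteq v_aZ_2$, running from $v_ao_2$ to $v_awo_2$.
\end{itemize}
Call the result $Z'$.
Consider the graph whose vertices are the pieces and the connectors, and whose edges are the ports.
It is the Bass--Serre tree of a graph of groups with vertex groups $\Gamma_1$, $\Gamma_2$, a trivial vertex group for $I$ and for each $P_a$, trivial edge groups, and stable letters $u_a,v_a$.

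Define the distance between two points of $Z'$ as the least length of a chain that passes successively through the ports on the corresponding path in this tree.
This distance is $\Gamma'$-invariant.
To see that it is an embeddable metric, enlarge each piece to a $\CAT(0)$ space, with no requirement of equivariance.
The ports are geodesic segments or points, so they are closed and convex in the enlarged pieces.
By Reshetnyak's theorem, the gluing over each finite subtree is $\CAT(0)$, and hence so is the completion of the whole gluing.
Its distance is given by the same chains. Since all ports lie in $Z'$, it contains $Z'$ isometrically.
Each piece and each connector is isometrically embedded in $Z'$.

\textsc{Step 2}: \emph{Conditions} (S1) \emph{and} (S2).
Put $o'=o_1$, $W'=W_1$ and
\[
S'=S_2\cup\bigl\{u_a,\ s^{-1}v_a,\ (u_aw)^{-1}v_aw\ :\ a=(s,w)\in S_1\times W_2\bigr\}.
\]
For $W'$ we keep the segments in $Z_1$, whose lengths are at least $R^2$.
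For the four kinds of nontrivial elements of $S'$, consider the paths through the following points, where $g\in S_2$:
\begin{gather*}
(o_1,\ o_2,\ go_2,\ go_1),\qquad(o_1,\ u_ao_2,\ u_ao_1),\\
(so_1,\ v_ao_2,\ v_ao_1),\qquad(u_awo_1,\ u_awo_2,\ v_awo_2,\ v_awo_1).
\end{gather*}
Each path consists of a geodesic of length at most $1$ in $Z_2$ or in $P_a$, prolonged by one or two translates of $I$.
Every translate of $I$ separates $Z'$, so these paths are geodesics of length at most $3$.
Translating them to start at $o_1$ gives the segments for $S'$.
The metric of the new system is that of $Z'$ divided by $3$, so (S1) holds.

Let $\Gamma'$ act on a $\CAT(0)$ space $Y$, and put $\delta=\max_{g\in S'}d_Y(y,gy)$.
By (S2) for $\Gamma_2$, there is $w\in W_2$ with $d_Y(y,wy)\leq c\delta$.
For any $s\in S_1$ and $a=(s,w)$, the chain
\[
y,\quad u_ay,\quad u_awy,\quad v_awy,\quad v_ay,\quad sy
\]
shows that $d_Y(y,sy)\leq(2c+3)\delta$.
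Now (S2) for $\Gamma_1$ gives (S2) for $\Gamma'$ with the constant $c(2c+3)$.

\textsc{Step 3}: \emph{Condition} (S3).
We measure distances in $Z'$ before the division by $3$, and let $\ell$ denote the function of the original system on either $\Gamma_j$.
All new segments lie within distance $3$ of $F_1$.
So every $\gamma$ in the new set $B'_r$ satisfies $\dist(F_1,\gamma F_1)\leq3r+6$.

Let $U$ consist of $1$ and the letters $u_a,v_a$. Then $|U|\leq3e^{2h}$.
Each port of $gI$ or $gP_a$ lies in a set $gxF_j\subseteq gxZ_j$ with $x\in U$.
Suppose that the path in the tree from $Z_1$ to $\gamma Z_1$ passes through $l$ connectors.
Let the $i$th connector be a translate by $g_i$, and let $x_i,x_i'\in U$ correspond to its entry and exit ports.
The elements
\[
\gamma_0=g_1x_1,\qquad\gamma_i=(g_ix_i')^{-1}g_{i+1}x_{i+1}\quad(0<i<l),\qquad\gamma_l=(g_lx_l')^{-1}\gamma
\]
lie in $\Gamma_1\cup\Gamma_2$; if $l=0$, we put $\gamma_0=\gamma$. We have
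\begin{equation}\label{normal-form}
\gamma=\gamma_0\,x_1^{-1}x_1'\,\gamma_1\cdots x_l^{-1}x_l'\,\gamma_l.
\end{equation}
A chain from $F_1$ to $\gamma F_1$ has length at least $1$ in each connector.
Since $R\geq1$, it has length at least $\ell(\gamma_i)$ in the piece corresponding to $\gamma_i$.
Hence the positive integers $r_i=\lfloor\ell(\gamma_i)\rfloor+1$ satisfy
\[
r_0+\cdots+r_l\leq t:=3r+7.
\]
There are at most $2^t$ such sequences of any length.
For each of them, there are at most $2e^{2hr_i}$ choices of $\gamma_i$, and at most $9e^{4h}$ choices of $(x_i,x_i')$.
By \eqref{normal-form},
\[
|B_r'|\leq(36e^{6h})^t\leq e^{10ht},\qquad|\gamma|\leq\sum_{i=0}^l(e^{2hr_i}+2)\leq e^{3ht}.
\]
Both bounds are at most $e^{70h(r+1)}$.
\end{proof}

\begin{corollary}\label{system-coro}
There is a universal constant $C_1$ such that for every $R\geq2$, an $(R,4,h)$-system exists with $h\leq C_1(\log R)^{28}$.
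\end{corollary}

\begin{proof}
Apply Proposition~\ref{composition-prop}, and then Proposition~\ref{product-prop} with $m=44$.
Since $70\cdot44^4<2^{28}$, the parameters change as follows:
\[
(R,4,h)\longmapsto(R^2/3,\,44,\,70h)\longmapsto(R^2/132,\,4,\,2^{28}h).
\]
Start from a $(264,4,h_0)$-system given by Corollary~\ref{base-coro}.
After $j$ rounds we have a $(132\cdot2^{2^j},4,2^{28j}h_0)$-system.
Take the least $j\geq0$ with $2^j\geq\log_2R$.
\end{proof}

\section{Proof of Theorem~\ref{main-th}}\label{proof-sec}

If $\Gamma$ acts on a finite set $\Omega$, then any map from $\Omega$ to a $\CAT(0)$ space $Y$ is a point of the $\CAT(0)$ space $Y^\Omega$, on which $\Gamma$ acts.
This turns (S2) into an obstruction for maps that need not be equivariant.

\begin{proposition}\label{finite-prop}
There is a universal constant $C_2$ such that for all $L\geq R\geq2$, there is a finite pseudometric space $(X,\rho)$ with the following properties:
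\begin{enumerate}
\item[$\mathrm{(a)}$] $\log|X|\leq C_2L(\log R)^{56}$.
\item[$\mathrm{(b)}$] Every closed ball of radius $L$ in $X$ is embeddable.
\item[$\mathrm{(c)}$] For every map $f$ from $X$ to a $\CAT(0)$ space $Y$, there are $x,y\in X$ with $\rho(x,y)\geq R$ and
\[
d_Y(f(x),f(y))\leq6\max_{\rho(x',y')\leq1}d_Y(f(x'),f(y'))+\frac8L\diam f(X).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Take an $(R,4,h)$-system from Corollary~\ref{system-coro}.
Write $\|\gamma\|=d_Z(o,\gamma o)$, $B=B_{4L}$ and $M=e^{h(4L+1)}$.
Let $q$ be the least even integer with $q\geq4hM^4L^2$, and consider the random action on a set $\Omega$ of $q^h$ points given by (S4).
Call a point \emph{bad} if some nontrivial element of the product set $BB$ fixes it.
By (S3), $BB$ has at most $M^2$ elements, each of word length at most $2M$.
So the expected proportion of bad points is at most $4hM^4/q\leq L^{-2}$.
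Fix an action for which the proportion is at most $L^{-2}$, and let $X$ be the set of points that are not bad.
Since $\log|\Omega|=h\log q=O(h^2L)$, (a) holds.

Define a pseudometric on $\Omega$, and hence on $X$, by
\[
\rho(x,y)=\min\bigl(\{2L\}\cup\{\|\gamma\|:\gamma x=y\}\bigr).
\]
The minimum exists by (S3). Let $x\in X$.
Each point within distance $L$ of $x$ equals $\gamma x$ for a unique $\gamma$ with $\|\gamma\|\leq L$.
Suppose that $\|\gamma\|,\|\gamma'\|\leq L$ and that $\eta\gamma x=\gamma'x$ with $\|\eta\|\leq2L$.
Then $\gamma'^{-1}\eta\gamma\in B$ fixes $x$, so $\eta=\gamma'\gamma^{-1}$. It follows that
\[
\rho(\gamma x,\gamma'x)=\|\gamma'\gamma^{-1}\|=d_Z(\gamma^{-1}o,\gamma'^{-1}o).
\]
Thus $\gamma x\mapsto\gamma^{-1}o$ is a distance-preserving map from the ball into $Z$, which proves (b).
We also have
\begin{equation}\label{far-ineq}
\rho(x,wx)\geq R\qquad(x\in X,\ w\in W).
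\end{equation}
Indeed, if $\gamma x=wx$ with $\|\gamma\|<R$, then $\gamma^{-1}w$ is a nontrivial element of $BB$ that fixes $x$.

To prove (c), denote the maximum in its statement by $a$, and put $b=\diam f(X)$.
Extend $f$ to $\Omega$ with values in $f(X)$.
Give $Y^\Omega$ the product metric divided by $\sqrt{|\Omega|}$, and let $\Gamma$ act by permuting coordinates, so that
\[
d(f,\gamma f)^2=\frac1{|\Omega|}\sum_{x\in\Omega}d_Y(f(x),f(\gamma x))^2.
\]
For each $\gamma$, the proportion of $x$ for which $x$ or $\gamma x$ is bad is at most $2L^{-2}\leq1/2$.
For $s\in S$ we have $\rho(x,sx)\leq1$, and so $d(f,sf)^2\leq a^2+2b^2L^{-2}$.
By (S2), some $w\in W$ has $d(f,wf)^2\leq16(a^2+2b^2L^{-2})$.
Hence there is $x$ with $x,wx\in X$ and
\[
d_Y(f(x),f(wx))^2\leq32a^2+64b^2L^{-2}\leq(6a+8b/L)^2.
\]
Together with \eqref{far-ineq}, this proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-th}]
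Put $R=\sqrt{\Delta^2-1}$ and $L=R\min\{k,8R\log k\}$.
Take $(X,\rho)$ from Proposition~\ref{finite-prop}, and define $d_X$ by \eqref{dX-def}.
Proposition~\ref{truncation-prop} gives (i) and (ii), and Proposition~\ref{finite-prop}(a) gives (iv).

All nonzero values of $d_X$ lie in $[1,\Delta]$.
If $\rho(x,y)\geq R$, then $d_X(x,y)=\Delta$.
If $\rho(x,y)\leq1$, then $d_X(x,y)\leq\sqrt{1+\pi^2/4}<2$.
So for every map $f$ from $X$ to a $\CAT(0)$ space $Y$, Proposition~\ref{finite-prop}(c) gives
\begin{equation}\label{final-ineq}
\min_{d_X(x,y)=\Delta}d_Y(f(x),f(y))\leq6\max_{d_X(x,y)\leq2}d_Y(f(x),f(y))+\frac8L\diam f(X).
\end{equation}
We have $L\geq5R\geq4\Delta$.
If $f$ is $1$-Lipschitz, the right side of \eqref{final-ineq} is therefore at most $12+2=14$.
Hence $\cc(X)\geq\Delta/14$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{log-coro} and \ref{power-coro}]
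Conditions (i) and (ii) pass to products and to subsets.
So if the space $X$ of Theorem~\ref{main-th} has at most $N$ points, we may replace it by an $N$-point subset of $X\times\mathbb R$ containing $X\times\{0\}$.
For Corollary~\ref{log-coro}, take
\[
\Delta=\frac{\log N}{Ck(\log\log N)^{56}}.
\]
For Corollary~\ref{power-coro}, take
\[
\Delta=14D,\qquad\delta=\frac1{C\Delta^2(\log\Delta)^{56}},\qquad k=\lfloor N^\delta\rfloor.
\]
In both cases the theorem applies for large $N$, and (iv) gives $|X|\leq N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coarse-coro}]
For integers $\Delta\geq3$ and $j\geq k$, let $X_{\Delta,j}$ be the space constructed in the proof of Theorem~\ref{main-th} with $j$ in place of $k$, and choose a base point in it.
Let $X$ be the set of points of $\prod_{\Delta,j}X_{\Delta,j}$ with at most one coordinate different from the base point, equipped with the $\ell_2$ metric.
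This space is countable, satisfies (i) and (ii), and contains every $X_{\Delta,j}$ isometrically.

Suppose that $X$ has a coarse embedding into a $\CAT(0)$ space, with functions $\omega_\pm$.
Applying \eqref{final-ineq} to $X_{\Delta,j}$ gives
\[
\omega_-(\Delta)\leq6\,\omega_+(2)+\frac8L\,\omega_+(\Delta).
\]
For fixed $\Delta$, the parameter $L$ tends to infinity with $j$.
Thus $\omega_-(\Delta)\leq6\,\omega_+(2)$ for every $\Delta$, which contradicts the unboundedness of $\omega_-$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ANN}
A. Andoni, A. Naor and O. Neiman, Snowflake universality of Wasserstein spaces, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{51} (2018), 657--700.

\bibitem{Bo}
J. Bourgain, On Lipschitz embedding of finite metric spaces in Hilbert space, Israel J. Math. \textbf{52} (1985), 46--52.

\bibitem{BF}
E. Breuillard and K. Fujiwara, On the joint spectral radius for isometries of non-positively curved spaces and uniform growth, Ann. Inst. Fourier \textbf{71} (2021), 317--391.

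\bibitem{BH}
M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, Berlin, 1999.

\bibitem{BS}
A. Broder and E. Shamir, On the second eigenvalue of random regular graphs, in \emph{28th Annual Symposium on Foundations of Computer Science} (1987), 286--294.

\bibitem{BIM}
M. Burger, A. Iozzi and N. Monod, Equivariant embeddings of trees into hyperbolic spaces, Int. Math. Res. Not. (2005), no.~22, 1331--1369.

\bibitem{CMM}
M. Charikar, K. Makarychev and Y. Makarychev, Local global tradeoffs in metric embeddings, SIAM J. Comput. \textbf{39} (2010), 2487--2512.

\bibitem{EMN}
A. Eskenazis, M. Mendel and A. Naor, Nonpositive curvature is not coarsely universal, Invent. Math. \textbf{217} (2019), 833--886.

\bibitem{Gr}
M. Gromov, $\CAT(\kappa)$-spaces: construction and concentration, J. Math. Sci. (N.Y.) \textbf{119} (2004), 178--200.

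\bibitem{Ko}
T. Kondo, $\CAT(0)$ spaces and expanders, Math. Z. \textbf{271} (2012), 343--355.

\bibitem{LP}
N. Lebedeva and A. Petrunin, Finite subsets of $\CAT(0)$ spaces, arXiv:2612.45714.

\bibitem{MN-bar}
M. Mendel and A. Naor, Spectral calculus and Lipschitz extension for barycentric metric spaces, Anal. Geom. Metr. Spaces \textbf{1} (2013), 163--199.

\bibitem{MN-exp}
M. Mendel and A. Naor, Expanders with respect to Hadamard spaces and random graphs, Duke Math. J. \textbf{164} (2015), 1471--1548.

\bibitem{RVW}
O. Reingold, S. Vadhan and A. Wigderson, Entropy waves, the zig-zag graph product, and new constant-degree expanders, Ann. of Math. (2) \textbf{155} (2002), 157--187.

\bibitem{St}
K.-T. Sturm, Probability measures on metric spaces of nonpositive curvature, Contemp. Math. \textbf{338} (2003), 357--390.

\bibitem{T-five}
T. Toyoda, An intrinsic characterization of five points in a $\CAT(0)$ space, Anal. Geom. Metr. Spaces \textbf{8} (2020), 114--165.

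\bibitem{T-ANN}
T. Toyoda, The Andoni--Naor--Neiman inequalities and isometric embeddability into a $\CAT(0)$ space, J. Topol. Anal. (2026); arXiv:2404.13871.

\bibitem{T-six}
T. Toyoda, Inequalities on six points in a $\CAT(0)$ space, arXiv:2411.13877.

\end{thebibliography}

\end{document}
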